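# Inverse photoacoustic tomography problem in unknown media with fractional attenuation of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta and Palacios proved that, under a convex foliation condition, boundary observations determine the initial pressure of a wave equation with Caputo attenuation of order $\alpha\in(0,1)$, provided the medium is known. We treat unknown media. Under a foliation condition and explicit nondegeneracy conditions, one measurement of infinite duration on any open part of the boundary determines the initial pressure, the damping coefficient and the sound speed simultaneously. The initial pressure and either one of the coefficients are determined in finite time by complete data, with Lipschitz stability. These results hold for every order, rational or not, when the dimension is even or the surrounding medium is attenuating. We also give partial results in the remaining case.

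*Key words:* inverse problems, photoacoustic tomography, fractional attenuation, simultaneous recovery, Carleman estimates.

*2020 Mathematics Subject Classification.* Primary 35R30. Secondary 35L05, 35R11.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set with smooth boundary and connected exterior $\Omega_e=\mathbb R^n\setminus\overline\Omega$. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Fix an order $\alpha\in(0,1)$ and a constant $a_0\ge0$, the damping of the surrounding medium. We call a triple $(c,a,f)$ of real functions *admissible* if $c>0$, $a\ge0$, and $c-1,\ a-a_0,\ f\in C_c^\infty(\Omega)$. Its entries are the sound speed, the damping coefficient and the initial pressure. The wave field solves

$$
\begin{cases}\partial_t^2u-c^2\Delta u+a\,\partial_t^\alpha u=0&\text{in }(0,\infty)\times\mathbb R^n,\\ (u,\partial_tu)|_{t=0}=(f,-\gamma af),&\gamma=1/\Gamma(2-\alpha),\end{cases}\tag{1}
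$$

where $\partial_t^\alpha$ is the Caputo derivative.

This is the model of photoacoustic tomography (PAT) studied by Acosta and Palacios [2]. Their main theorem says that, if $c$ and $a$ are known, the Cauchy data of $u$ on $(0,T)\times\Gamma$ determine $f$ in a region swept by strictly convex hypersurfaces. In practice neither coefficient is known, and our purpose is to drop that hypothesis. The main results hold for every $\alpha\in(0,1)$ under the assumption

$$
a_0>0\quad\text{or}\quad n\text{ is even}.\tag{H}
$$

For uniqueness, Theorem 1 shows that the Cauchy data on $(0,\infty)\times\Gamma$ determine $c$, $a$ and $f$ in the swept region, provided $f\nabla a\ne0$ where the medium is unknown. There is no smallness, monotonicity or genericity assumption, and no relation between the unknowns is imposed.

For stability, Theorem 3 gives Lipschitz estimates in finite time for $(a,f)$ when $c$ is known, and for $(c,f)$ when $a$ is known. The second estimate contrasts with the unattenuated case, where the linearized joint problem is unstable in every Sobolev scale [18].

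Condition (H) excludes a lossless exterior in odd dimensions. In that case we prove the estimate for $(a,f)$ for all but finitely many orders, and this needs no foliation. We also prove uniqueness without (H) for the singular source problem from which [2] starts (Theorem 2).

The results fall short of a complete analogue of [2] in two respects. First, the observation time is infinite in Theorems 1 and 2, and finite but not explicit in Theorem 3. Remark 2 shows that the time in [2] cannot be kept in general. Second, we do not know whether Theorem 1 holds for all orders when (H) fails.

The proof continues the Laplace transform of the data around its branch points. This yields the data of a finite system of wave equations of integer order, whose solution is smooth at $t=0$. Under (H) it yields them for negative times as well. A Carleman estimate then controls the Taylor coefficients of this solution at $t=0$, and these determine $f$, $a$ and $c$ algebraically.

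### 1.1 Previous work

For known media, the unattenuated problem was treated by Stefanov and Uhlmann [16], regular memory kernels in [1], and fractional attenuation in [2, 7, 9]. Yu [20] recovers a fractional damping coefficient from the full Dirichlet-to-Neumann map. A numerical method for recovering the initial state under unknown ordinary damping is given in [12].

For a known source, one measurement determines the speed under foliation and nondegeneracy conditions [17]. Results on the joint recovery of $c$ and $f$ rely on additional structure. Examples are independence of one variable [13], monotonicity [10], a prescribed quotient $f/c^2$ [14], a constitutive relation [15], and a product form of $f/c^2$ [4]. The last two papers include finite-time Lipschitz estimates.

Our Carleman argument follows the Bukhgeim–Klibanov method [3], with layer stripping as in [2, 17]. Low-frequency expansions of PAT data were used in [13], and poles of their Laplace transform in [9]. Comparing branches of $s^\alpha$ is a known device for fractional diffusion; see, for instance, Janno's theorem for irrational orders in [8]. To our knowledge, the simultaneous recovery results below are new.

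### 1.2 Organization of the paper

Section 2 describes the two formulations of the forward problem and introduces the system of integer order. Section 3 states the uniqueness theorems and deduces them from two lemmas, which are proved afterwards. Section 4 treats stability.

## 2. Preliminaries

### 2.1 Notation

- We write $\square_c=\partial_t^2-c^2\Delta$ and $[\Delta,a]f=f\Delta a+2\nabla a\cdot\nabla f$.
- For $\mu>0$ we set $Y_\mu(t)=t_+^{\mu-1}/\Gamma(\mu)$, so that $\partial_t^\alpha u=Y_{1-\alpha}*\partial_tu$. We put $\mathcal Iv(t)=\int_0^tv$ for $t\in\mathbb R$.
- For real $s$ with $\pm s$ large, $\hat v(s)=\int_0^{\pm\infty}e^{-st}v(t)\,dt$. For both signs, $\widehat{\partial_tv}=s\hat v-v(0)$ and $\widehat{\mathcal Iv}=\hat v/s$.
- A function has *finite energy* if it belongs to $C_t(H^1)\cap C^1_t(L^2)$. Its energy in a set $U$ is $E_U(w,t)=\int_U(c^{-2}|\partial_tw|^2+|\nabla w|^2)\,dx$.

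### 2.2 The initial value problem and the singular source problem

Duhamel's formula turns $\square_cw+a\partial_t^\alpha w=R$, with $R\in L^1_{\rm loc}([0,\infty);H^{m-1})$, into a Volterra equation with an integrable kernel. For data in $H^m\times H^{m-1}$, $m\ge1$, Picard iteration gives a unique solution in $C_t(H^m)\cap C_t^1(H^{m-1})$. It has finite propagation speed, and it grows at most exponentially if $R$ does; compare [2, 7]. The solution of (1) depends continuously on the triple in the $C^\infty$ topology.

The singular source problem is

$$
\square_cU+a\,Y_{1-\alpha}*\partial_tU=\delta'(t)f,\qquad U=0\ \text{ for }t<0.\tag{2}
$$

The restriction $u$ of $U$ to $t>0$ solves $\square_cu+a\partial_t^\alpha u=-Y_{1-\alpha}af$ with data $(f,0)$. Problems (1) and (2) are identified in [2], but this formula shows that their solutions differ unless $af=0$. We therefore treat both.

Let $P(s,z)=s^2+za-c^2\Delta$. It is invertible from $H^2$ to $L^2$ if $s$ is real, $|s|$ is large and $z\in\mathbb C$ satisfies $|z|\le|s|$. Set

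$$
W(s,z)=P(s,z)^{-1}F(s,z),\qquad F(s,z)=\begin{cases}s^2f+(z-\gamma s)af&\text{for (1)},\\ s^2f&\text{for (2)}.\end{cases}
$$

Then $s\hat u(s)=W(s,s^\alpha)$ for large $s>0$.

### 2.3 A system of integer order

If $\alpha=M/N$ in lowest terms, define for $v=(v_0,\dots,v_{N-1})$

$$
(\mathcal Av)_0=\mathcal I^{N-M-1}v_{N-1},\qquad(\mathcal Av)_r=\partial_tv_{r-1}\quad(1\le r<N).
$$

If $\alpha$ is irrational, use the same definition with $N=3$ and $(\mathcal Av)_0=0$. Let $v$ solve

$$
\square_cv+a\mathcal Av=0\qquad\text{in }\mathbb R\times\mathbb R^n,\tag{3}
$$

with all initial data equal to zero except

$$
v_0(0)=f,\qquad\begin{cases}\partial_tv_0(0)=-\gamma af&\text{for (1)},\\ \partial_tv_1(0)=-af&\text{for (2)}.\end{cases}\tag{4}
$$

By Picard iteration, $v$ exists, is unique and smooth, and grows at most exponentially in each $H^m$.

We need the equations for the difference of two solutions in a linear form. Take two admissible triples, indexed by 1 and 2, and any $(g,b,q)\in H^1\times L^2\times L^2$ with compact support in $\Omega$. Put $y=a_1g+bf_2$. Let $\psi$ be the finite energy solution of

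$$
\square_{c_1}\psi+a_1\mathcal A\psi=q\Delta v^{(2)}-b\mathcal Av^{(2)}\tag{5}
$$

whose data are (4) with $(f,af)$ replaced by $(g,y)$. Let $F^\flat$ be obtained from $F$ by the same replacement, and set

$$
\Psi=P_1^{-1}\big(F^\flat+q\Delta W_2-zbW_2\big).\tag{6}
$$

For the particular choice

$$
(g,b,q)=(f_1-f_2,\ a_1-a_2,\ c_1^2-c_2^2)\tag{7}
$$

we have $y=a_1f_1-a_2f_2$, $\psi=v^{(1)}-v^{(2)}$ and $\Psi=W_1-W_2$.

**Lemma 1.** *Let $s$ be real with $|s|$ large. If $\alpha=M/N$ and $z^N=s^M$, then*

$$
\Psi(s,z)=\sum_{r=0}^{N-1}(z/s)^r\,s\hat\psi_r(s).
$$

*If $\alpha$ is irrational, this holds modulo $O(z^3)$ as $z\to0$.*

*Proof.* Denote the sum by $\langle\psi\rangle$, and let $w$ be $v$ or $\psi$. Since $z(z/s)^{N-1}=s^{-(N-M-1)}$, we have

$$
\langle\mathcal Aw\rangle=z\big(\langle w\rangle-w_0(0)\big).
$$

In the irrational case this holds modulo $O(z^3)$. Also,

$$
\langle\partial_t^2w\rangle=s^2\langle w\rangle-s^2w_0(0)-s\,\partial_tw_0(0)-z\,\partial_tw_1(0).
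$$

Thus (3)–(4) give $P\langle v\rangle=F$, and so $\langle v\rangle=W$. Equation (5) then gives (6) with $\langle\psi\rangle$ in place of $\Psi$. ∎

## 3. Uniqueness

We use only the following consequence of a foliation.

**Definition 1.** A closed set $S$ is *convexly supported* at $x_0\in S$ if $S\subset\{\rho\le0\}$ near $x_0$ for some smooth $\rho$ such that $\rho(x_0)=0$, $d\rho(x_0)\ne0$, and the Hessian of $\rho$ for the metric $c^{-2}dx^2$ is positive definite on $\ker d\rho(x_0)$. An open set $D\subset\Omega$ is *accessible* for $c$ if every compact $S\subset\Omega$ that meets $D$ is convexly supported at some point of $S\cap D$.

**Remark 1.** The region swept by an admissible foliation in the sense of [2] is accessible: take a point where the first leaf that meets $S$ touches it. This uses only that the leaves are nested, strictly convex and vary continuously. In particular, $\Omega$ is accessible when $c$ is close to 1 in $C^1$.

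**Theorem 1.** *Let $\alpha\in(0,1)$ and assume (H). Let $u_1,u_2$ solve (1) for admissible triples $(c_j,a_j,f_j)$, and suppose that they have the same Cauchy data on $(0,\infty)\times\Gamma$. Let $D$ be accessible for $c_1$, and suppose that each $x\in D$ satisfies one of the following conditions:*

- (A1) $f_1(x)\nabla a_1(x)\ne0$;
- (A2) $f_1(x)\ne0$, *and $c_1=c_2$ near $x$;*
- (A3) $([\Delta,a_1]f_1)(x)\ne0$, *and $a_1=a_2$ near $x$;*
- (A4) $c_1=c_2$ *and $a_1=a_2$ near $x$.*

*Then $(c_1,a_1,f_1)=(c_2,a_2,f_2)$ in $D$, and $u_1=u_2$ in $(0,\infty)\times D$.*

The setting of [2] is the one in which (A4) holds everywhere. Conditions (A1) and (A4) give the following.

**Corollary 1.** *Assume (H), and let $\Omega$ be accessible for $c_1$. Suppose that $(c_1,a_1)=(c_2,a_2)$ outside a compact set on which $f_1\nabla a_1\ne0$. If the Cauchy data agree on $(0,\infty)\times\Gamma$, then $c_1=c_2$, $a_1=a_2$ and $f_1=f_2$.*

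For the singular source problem, (H) is not needed.

**Theorem 2.** *For problem (2), Theorem 1 holds for all $n\ge2$ and $a_0\ge0$, provided that $\alpha\ne\frac12$ or $c_1=c_2$.*

The proofs rest on two lemmas. In the first, $\mathcal O$ denotes the unbounded component of the complement of $\operatorname{supp}(g,b,q)$.

**Lemma 2.** *In the setting of (5)–(6), suppose that $\Psi(s,s^\alpha)=0$ in $\Omega_e$ for all large $s>0$. Then $\psi=0$ in $(0,\infty)\times\mathcal O$. If (H) holds, then $\psi=0$ in $\mathbb R\times\mathcal O$.*

**Lemma 3.** *Let $S$ be convexly supported at $x_0$. There is a smooth function $\phi$ with $\phi(x_0)=0$ and the following property. Let $B$ be a sufficiently small ball centered at $x_0$, let $d\in L^2(B)$, and write $|h|_\tau=\|e^{\tau\phi}h\|_{L^2(B)}$. Suppose that a vector-valued function $\mathbf w$ of finite energy on $[-1,1]\times B$ vanishes for $x\notin S$, that $\square_c\mathbf w\in L^2$, and that*

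$$
|\square_c\mathbf w|\le C\big(|\mathbf w|+|\partial_t\mathbf w|+\big|\mathcal I|\mathbf w|\big|+|d(x)|\big).\tag{8}
$$

*Then there are $C,\delta>0$ such that, for large $\tau$,*

$$
|\mathbf w(0)|_\tau+|\nabla\mathbf w(0)|_\tau+|\partial_t\mathbf w(0)|_\tau\le C\tau^{-1/4}|d|_\tau+Ce^{-\delta\tau}.\tag{9}
$$

*Proof of Theorem 1.*

*1. Reduction to a local statement.* Choose $(g,b,q)$ as in (7), and let $S=\mathbb R^n\setminus\mathcal O$, a compact subset of $\Omega$. The function $\Psi(s,s^\alpha)=s(\hat u_1-\hat u_2)$ solves $P_1\Psi=0$ in $\mathcal O$ and has zero Cauchy data on $\Gamma$. It vanishes in $\mathcal O$ by elliptic unique continuation. Hence $u_1=u_2$ in $(0,\infty)\times\mathcal O$, and Lemma 2 gives $\psi=0$ in $\mathbb R\times\mathcal O$.

It remains to show that $S\cap D=\emptyset$. Otherwise $S$ is convexly supported at some $x_0\in D$. This point lies in $\partial\mathcal O\subset\operatorname{supp}(g,b,q)$, and the two triples agree to infinite order there.

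Use Lemma 3 with $c=c_1$, $d=|b|+|q|$ and a small ball $B$. Call $h$ *negligible* if $|h|_\tau$ is bounded as in (9). It suffices to prove that $g,b,q$ are negligible. Indeed, absorbing the term $C\tau^{-1/4}|d|_\tau$ then gives $|d|_\tau+|g|_\tau\le Ce^{-\delta\tau}$. Thus $g,b,q$ vanish in $B\cap\{\phi>-\delta\}$, a neighborhood of $x_0$, which is a contradiction.

Since $v^{(2)}$ is smooth, the right side of (5) and its time derivatives are bounded by $Cd$. So $(\partial_t^j\psi)_{j\le j_0}$ satisfies (8) for each $j_0$.

*2. Cases (A2) and (A4).* Taking $j_0=0$ shows, in all cases, that $g$, $\nabla g$ and $y$ are negligible. Under (A4), $d=0$ in $B$. Under (A2), $q=0$ in $B$, and $b=(y-a_1g)/f_2$ is negligible.

*3. Case (A3).* The components with $r\ge1$ have zero initial data, so $(\mathcal Av)_0$ and $(\mathcal A\psi)_0$ vanish to second order at $t=0$. Hence $\partial_t^2\psi_0(0)=X_0$ and $\partial_t^3\psi_0(0)=-\gamma X_1$, where

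$$
X_0=c_1^2\Delta g+q\Delta f_2,\qquad X_1=c_1^2\Delta y+q\Delta(a_2f_2).\tag{10}
$$

Both are negligible, by taking $j_0=2$. In $B$ we have $b=0$, $a_1=a_2=:a$ and $y=ag$, so

$$
q\,[\Delta,a]f_2=X_1-aX_0-c_1^2[\Delta,a]g.\tag{11}
$$

The last term involves only $g$ and $\nabla g$. Since $[\Delta,a]f_2\ne0$ on $\overline B$, the function $q$ is negligible.

*4. Case (A1).* Call an expression in $(c,a,f)$ *controlled* if the difference of its values for the two triples is negligible. Sums and products of controlled expressions are controlled. So are quotients whose denominators do not vanish on $\overline B$ for either triple.

With $L=c^2\Delta$, system (3) gives at $t=0$

$$
v_0=f,\quad\partial_tv_0=-\gamma af,\quad\partial_t^2v_0=Lf,\quad\partial_t^3v_0=-\gamma L(af),
$$
$$
\partial_t^2v_1=\gamma a^2f,\qquad\partial_t^4v_1=\gamma L(a^2f)+\gamma aL(af).
$$

Take $j_0=3$. Then $f$, $af$ and their gradients are controlled, and therefore so are $a$ and $\nabla a$. It follows that $Lf$, $L(af)$ and $L(a^2f)$ are controlled. Now

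$$
L(a^2f)-2aL(af)+a^2Lf=2c^2f|\nabla a|^2.\tag{12}
$$

Since $f|\nabla a|^2\ne0$ on $\overline B$ for both triples, $c^2$ is controlled. Thus $g,b,q$ are negligible. ∎

*Proof of Theorem 2.* Step 1 now gives $\psi=0$ only in $(0,\infty)\times\mathcal O$. We obtain negative times by reflection.

For either triple put $\check v_r(t)=(-1)^rv_r(-t)$. Then $\check v$ has the same initial data as $v$, and solves (3) with $(\mathcal A\check v)_0$ multiplied by $(-1)^M$. If $M$ is even or $\alpha$ is irrational, it follows that $\check v=v$.

Suppose that $M$ is odd. Induction on $r$ gives $v_r=O(t^r)$. Hence $(\mathcal Av)_0=O(t^{2N-M-2})$ and $v-\check v=O(t^{2N-M})$. The odd number $2N-M\ge N+1$ equals 3 if $\alpha=\frac12$, and is at least 5 otherwise.

Replace $v$ by $\check v$ for $t<0$. The new function is smooth on each side of $t=0$. It is of class $C^4$ if $\alpha\ne\frac12$, and of class $C^2$ if $\alpha=\frac12$. The new difference $\psi$ vanishes in $\mathbb R\times\mathcal O$, and Lemma 3 applies with $j_0=3$ and $j_0=0$, respectively.

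Since $\psi_0(0)=g$ and $\partial_t\psi_1(0)=-y$, Step 2 is unchanged. This settles the case $c_1=c_2$, in which (A1) implies (A2) and (A3) implies (A4). If $\alpha\ne\frac12$, then $N\ge3$, and at $t=0$

$$
\partial_t^2v_0=Lf,\qquad\partial_t^3v_1=-L(af)-aLf,\qquad\partial_t^4v_2=L(a^2f)-a\,\partial_t^3v_1.
$$

The expressions $f$, $af$ and their gradients are controlled, and under (A1) or (A3) so are $a$ and $\nabla a$. Hence $Lf$, $L(af)$ and $L(a^2f)$ are controlled. The differences of the first two are $X_0$ and $X_1$. We conclude by (11) or (12). ∎

*Proof of Lemma 2.* For $m\in\mathbb Z$ and large $\sigma>0$, we claim that

$$
\Psi\big((-1)^m\sigma,\ e^{i\pi m\alpha}\sigma^\alpha\big)=0\qquad\text{in }\mathcal O\tag{13}
$$

if $m$ is even, and for all $m$ under (H).

This implies the lemma. Let $m$ run through the integers of one parity, and put $s=(-1)^m\sigma$. If $\alpha=M/N$, the second argument in (13) runs through all $N$ roots of $z^N=s^M$. If $\alpha$ is irrational, it runs through a dense subset of a circle, so $\Psi(s,\cdot)$ vanishes identically in $\mathcal O$. In both cases Lemma 1 gives $\hat\psi_r(s)=0$ in $\mathcal O$ for each $r$. Thus even $m$ yield positive times and odd $m$ yield negative times.

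Let $B_0\supset\overline\Omega$ be a ball. Since $P_1\Psi=0$ in $\mathcal O$, it suffices to prove (13) in $B_0\setminus\overline\Omega$.

*1. An integral equation.* For $\operatorname{Re}\kappa>0$, the operator $(\kappa^2-\Delta)^{-1}$ has the convolution kernel

$$
(2\pi)^{-n/2}(\kappa/|x|)^{n/2-1}K_{n/2-1}(\kappa|x|)=G_0(\kappa,x)+(\log\kappa)\,G_1(\kappa,x).
$$

By the series for the Bessel function, $G_0$ and $G_1$ are entire in $\kappa$ with values in $L^1_{\rm loc}$. They are even in $\kappa$ if $n$ is even. Let $G(\kappa,\ell)$ be convolution with $G_0+\ell G_1$. This is an entire family of compact operators on $L^2(B_0)$ and on $L^\infty(B_0)$.

The potentials $V_j=c_j^{-2}(s^2+za_j)-(s^2+za_0)$ are supported in $\Omega$. Wherever the inverses exist, define

$$
R_j=(I+GV_j)^{-1}Gc_j^{-2},\qquad\widetilde W=R_2F_2\in L^\infty(B_0),
$$
$$
\widetilde\Psi(s,z,\kappa,\ell)=R_1\Big(F^\flat+qc_2^{-2}\big((s^2+za_2)\widetilde W-F_2\big)-zb\widetilde W\Big)\in L^2(B_0).
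$$

Suppose that $s$ is real, $|s|$ is large, $|z|\le|s|$, $\kappa=(s^2+a_0z)^{1/2}$ and $\ell=\log\kappa$, with principal branches. Then $I+GV_j$ is injective because $P_j$ is, and so it is invertible. At these points $\widetilde\Psi=\Psi|_{B_0}$.

*2. The case $a_0>0$.* The entire function $Q(\eta)=e^{2\eta}+a_0e^{\alpha\eta}$ vanishes where $e^{(2-\alpha)\eta}=-a_0$. Its zeros are simple, since $Q'=(2-\alpha)e^{2\eta}$ there. The Riemann surface

$$
\mathcal X=\{(\eta,\ell)\in\mathbb C^2:\ e^{2\ell}=Q(\eta)\}
$$

covers $\mathbb C\setminus Q^{-1}(0)$, with fibers $\ell+i\pi\mathbb Z$. A loop around a zero of $Q$ shifts $\ell$ by $i\pi$. Hence $\mathcal X$ is connected.

By the analytic Fredholm theorem, $\widetilde\Psi(e^\eta,e^{\alpha\eta},e^\ell,\ell)$ is meromorphic on $\mathcal X$. Its restriction to $B_0\setminus\overline\Omega$ vanishes when $\eta$ and $\ell$ are real and large, and hence identically. Evaluating at $\eta=\log\sigma+i\pi m$, with the principal value $\ell=\frac12\log Q(\eta)$, gives (13).

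*3. The case $a_0=0$.* For each $m$, the function

$$
\Theta_m(\sigma)=\widetilde\Psi\big((-1)^m\sigma,\ e^{i\pi m\alpha}\sigma^\alpha,\ \sigma,\ \log\sigma\big)\big|_{B_0\setminus\overline\Omega}
$$

is meromorphic in $\operatorname{Re}\sigma>0$. By hypothesis $\Theta_0\equiv0$.

Near $s=z=0$, the functions $V_j$, $F_2$ and $F^\flat$ are $O(|s|+|z|)$, and $\|G(s,\ell)\|\le C(1+|\ell|)$. So $\widetilde\Psi(s,z,s,\ell)$ is holomorphic and bounded where $(|s|+|z|)(1+|\ell|)$ is small. Write its restriction to $B_0\setminus\overline\Omega$ as $\sum_{j,r\ge0}s^jz^r\Psi_{jr}(\ell)$. Cauchy's inequalities give

$$
\|\Psi_{jr}(\ell)\|\le C\big(C(1+|\ell|)\big)^{j+r},\tag{14}
$$

so the entire functions $\Psi_{jr}$ are polynomials.

Put $\Pi_\mu=\sum_{j+r\alpha=\mu}\Psi_{jr}$. These sums are finite, and the exponents $\mu$ form a discrete set. For small $\sigma>0$ we have

$$
\sum_\mu\sigma^\mu\Pi_\mu(\log\sigma)=\Theta_0(\sigma)=0.
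$$

If $\mu$ were the least exponent with $\Pi_\mu\ne0$, then (14) would give $\Pi_\mu(\log\sigma)\to0$ as $\sigma\to0$. This is impossible for a nonzero polynomial, so all $\Pi_\mu$ vanish.

Multiplying $\Pi_\mu(\log\sigma)$ by $e^{i\pi m\mu}\sigma^\mu$ and summing, we get

$$
\widetilde\Psi\big((-1)^m\sigma,\ e^{i\pi m\alpha}\sigma^\alpha,\ (-1)^m\sigma,\ \log\sigma\big)=0\quad\text{in }B_0\setminus\overline\Omega
$$

for small $\sigma>0$. If $m$ or $n$ is even, the third argument can be replaced by $\sigma$. Then $\Theta_m\equiv0$, which gives (13). ∎

*Proof of Lemma 3.* Let $\phi=e^{\lambda\rho}-1-\eta|x-x_0|^2$, with $\rho$ from Definition 1. For $\lambda$ large and $\eta>0$ small, there is $\beta>0$ such that $\operatorname{Hess}\phi\ge4\beta c^{-2}dx^2$ at $x_0$. Also $\phi\le-\eta|x-x_0|^2$ on $S$ near $x_0$. Put $\Phi=\phi-\beta t^2$.

For the metric $-dt^2+c^{-2}dx^2$, the gradient of $\Phi$ at $(0,x_0)$ is spacelike, and its Hessian there is positive on nonzero null and spacelike vectors. Consequently

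$$
\operatorname{Hess}\Phi(X,X)+\tau^2\operatorname{Hess}\Phi(\nabla\Phi,\nabla\Phi)>0
$$

whenever $X+i\tau\nabla\Phi$, with $X$ real and $\tau\ge0$, is a nonzero complex null vector. This is strong pseudoconvexity of $\Phi$ for $\square_c$. Hörmander's Carleman estimate [5, Section 28.2] then states that

$$
\tau\|e^{\tau\Phi}\nabla_{t,x}w\|^2+\tau^3\|e^{\tau\Phi}w\|^2\le C\|e^{\tau\Phi}\square_cw\|^2\tag{15}
$$

for large $\tau$ and smooth $w$ supported in a small cylinder $\mathcal Q=(-\epsilon,\epsilon)\times B$. By Friedrichs' lemma it extends to compactly supported $w\in H^1$ with $\square_cw\in L^2$.

Let $\chi\in C_c^\infty(\mathcal Q)$ equal 1 near $(0,x_0)$. For some $\delta>0$, we have $\Phi\le-2\delta$ on $\mathcal Q\cap\operatorname{supp}(1-\chi)\cap(\mathbb R\times S)$. Set

$$
\mathcal N^2=\int_{\mathcal Q}e^{2\tau\Phi}\big(\tau|\nabla_{t,x}\mathbf w|^2+\tau^3|\mathbf w|^2\big),\qquad\mathcal M=\|e^{\tau\Phi}\square_c(\chi\mathbf w)\|.
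$$

Estimate (15) gives $\mathcal N\le C\mathcal M+Ce^{-\delta\tau}$.

The weight decreases in $|t|$, so $\mathcal I$ is bounded on the weighted $L^2$ space, uniformly in $\tau$. Moreover $\int e^{-2\beta\tau t^2}dt=C\tau^{-1/2}$. Hence (8) gives

$$
\mathcal M\le C\tau^{-1/2}\mathcal N+C\tau^{-1/4}|d|_\tau+Ce^{-\delta\tau}.
$$

For large $\tau$, both $\mathcal N$ and $\mathcal M$ are therefore bounded by the right side of (9).

Finally, multiply $\square_c(\chi\mathbf w)$ by $c^{-2}e^{2\tau\Phi}\partial_t(\chi\mathbf w)$ and integrate over $t<0$. Integrate $\partial_t(e^{2\tau\Phi}|\chi\mathbf w|^2)$ over the same region. The two identities bound the left side of (9) by $C(\mathcal N+\mathcal M+e^{-\delta\tau})$. ∎

**Remark 2.** An unknown medium is not determined, in general, in the domain of influence of [2]. Let $n=3$, $a_0=0$ and $0<T<1$, and let $\Omega$ be the unit ball. Take a radial triple $(1,a,f)$ with $a\not\equiv0$ supported in the shell $1-T<|x|<1$, and $f>0$ on $\operatorname{supp}a$.

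For either problem, the boundary value $p(t)$ of the solution is smooth and vanishes near $t=0$. Choose a radial $\tilde f\in C_c^\infty(\Omega)$ equal to $2p(1-|x|)/|x|$ in the shell. By d'Alembert's formula, the triple $(1,0,\tilde f)$ has boundary value $p(t)$ for $t<T$. By uniqueness for the exterior problem, it has the same Cauchy data. Yet the two damping coefficients differ in the shell.

## 4. Stability

We now consider problem (1) with Dirichlet data on all of $\partial\Omega$. Fix a compact set $K\subset\Omega$ and a speed $c$ that is non-trapping, meaning that all its geodesics escape to infinity. Let $\mathcal B$ be a family of admissible triples for which $(c-1,a-a_0,f)$ ranges over a compact subset of $C_c^\infty(\Omega)^3$. We use two nondegeneracy conditions:

- (N1) $f\ne0$ on $K$ for every triple in $\mathcal B$;
- (N2) $[\Delta,a]f\ne0$ on $K$ for every triple in $\mathcal B$.

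We need two known estimates. For a non-trapping speed the local energy decays uniformly [19]; see also [6]. By conservation of energy, there is then $T_1>0$ such that

$$
E_{\mathbb R^n}(w,0)\le2E_{\Omega_e}(w,T_1)\tag{16}
$$

whenever $\square_cw=0$ and the data lie in $H_0^1(\Omega)\times L^2(\Omega)$. Next, let $w$ have finite energy, bounded support, and zero initial data in $\Omega_e$. By [11, Theorem 2.1],

$$
E_{\Omega_e}(w,T_1)^{1/2}\le C\|w\|_{H^1((0,T_1)\times\partial\Omega)}+C\|\square_cw\|_{L^1(0,T_1;L^2(\Omega_e))}.\tag{17}
$$

We begin with uniqueness for the linear problem.

**Lemma 4.** *Take two triples in $\mathcal B$ with $c_1=c$. Let $(g,b,q)$ be as in Section 2.3, with $b$ and $q$ supported in $K$, and suppose that $\Psi(s,s^\alpha)=0$ in $\Omega_e$ for large $s>0$. Assume one of the following:*

1. *(N1) holds and $q=0$;*
2. *(N2) holds, $a_1=a_2$, $b=0$, $g\in H^2$, and the function $X_0$ in (10) lies in $H^1$.*

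*If (H) holds and $\Omega$ is accessible, then $(g,b,q)=0$. In case 1 these two assumptions can be omitted, unless $\alpha$ is rational with denominator at most some $N_0=N_0(c,\Omega,K,\mathcal B)$.*

*Proof.* Lemma 2 gives $\psi=0$ in $\mathbb R\times\mathcal O$. If $(g,b,q)\ne0$, then $\mathbb R^n\setminus\mathcal O$ is convexly supported at some $x_0\in\operatorname{supp}(g,b,q)$. Steps 2 and 3 in the proof of Theorem 1 use only the linear equation (5). Step 2 gives a contradiction if $x_0\notin K$ or if case 1 holds.

In case 2 we use Step 3, for which $\partial_t\psi$ and $\partial_t^2\psi$ must have finite energy. Put $a=a_1$ and $h=-\gamma ag$. The derivatives of orders $0,1,2,3$ at $t=0$, computed from (5), are

$$
\psi_0:\ (g,h,X_0,-\gamma X_1),\qquad\psi_1:\ (0,0,-ah,-aX_0),\qquad\psi_2:\ (0,0,0,a^2h).
$$

The last list occurs only if $N\ge3$, and the lists of all further components vanish. Each list lies in $H^1\times H^1\times H^1\times L^2$. So the once and twice differentiated systems have finite energy solutions, which equal $\partial_t\psi$ and $\partial_t^2\psi$ by uniqueness. This proves the first assertion.

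For the second, Lemma 2 still gives $\psi_0=0$ in $(0,\infty)\times\Omega_e$. The data of $\psi_0$ are $(g,-\gamma(a_1g+bf_2))$, and $1\le\gamma\le2$. By (N1), Poincaré's inequality, (16) and Duhamel's formula,

$$
\|g\|_{H^1}+\|b\|_{L^2}\le C\|\square_c\psi_0\|_{L^1(0,T_1;L^2)}.\tag{18}
$$

If $\alpha$ is irrational, the right side is zero.

Let $\alpha=M/N$. All powers of $\mathcal I$ have norm at most $e^{T_1}$ on $C([0,T_1])$. Fix $m>n/2+1$, and apply Gronwall's inequality successively to

$$
\max_r2^r\|(v_r^{(2)},\partial_tv_r^{(2)})\|_{H^m\times H^{m-1}}\qquad\text{and}\qquad\max_r2^r\|(\psi_r,\partial_t\psi_r)\|_{H^1\times L^2}.
$$

On $[0,T_1]$ these are bounded by $C$ and by $C(\|g\|_{H^1}+\|b\|_{L^2})$, with $C$ independent of $\alpha$. By (5), $\square_c\psi_0$ involves only components of index $N-1$. So the right side of (18) is at most $C2^{-N}(\|g\|_{H^1}+\|b\|_{L^2})$, and $g=b=0$ for large $N$. ∎

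The next lemma upgrades weak convergence of the data to strong convergence.

**Lemma 5.** *Let $w_k$ be finite energy solutions of*

$$
\square_cw_k+a_k\partial_t^\alpha w_k=\sum_{i=1}^4\varrho_{ik}(t,x)h_{ik}(x),
$$

*where $a_k$ converges in $L^\infty$ and each $\varrho_{ik}$ converges in $L^1(0,T_1;L^\infty)$. Suppose that the initial data and the $h_{ik}$ are supported in a fixed compact subset of $\Omega$, and tend weakly to zero in $H^1\times L^2$ and $L^2$, respectively. If $\|w_k\|_{H^1((0,T_1)\times\partial\Omega)}\to0$, then the initial data tend to zero in norm.*

*Proof.* For $\varphi\in C_c^\infty(0,T_1)$, let $w$ solve $\square_cw=\varphi(t)h(x)$ with zero data, where $h\in L^2(\Omega)$. Differentiating in time and using elliptic regularity, we bound all time derivatives of $w$ in $H^2$ by $C\|h\|_{L^2}$. By finite propagation speed, $h\mapsto w$ is therefore compact into the finite energy space.

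Sums of products $\varphi(t)\varrho(x)$ are dense in $L^1(0,T_1;L^\infty)$. Hence the contribution of $\sum_i\varrho_{ik}h_{ik}$ to Duhamel's formula tends to zero in energy.

The $w_k$ are bounded in the finite energy space and have a common compact support, so they are precompact in $C([0,T_1];L^2)$. Any limit solves the homogeneous problem with zero data. Thus $w_k\to0$ in $C([0,T_1];L^2)$. For $\varphi$ as above,

$$
\varphi*\partial_tw_k=\varphi'*w_k-\varphi\,w_k(0)\to0\quad\text{in }L^1(0,T_1;L^2).
$$

Approximating $Y_{1-\alpha}$ in $L^1$ by such $\varphi$, we find that $\partial_t^\alpha w_k\to0$ in the same space.

Consequently, the difference between $w_k$ and the unattenuated wave with the same data tends to zero in energy. By (17), $E_{\Omega_e}(w_k,T_1)\to0$. Now (16) and Poincaré's inequality give the result. ∎

**Theorem 3.** *Let $\alpha\in(0,1)$. Assume (H), and let $\Omega$ be accessible for the non-trapping speed $c$. Then there are $T<\infty$ and $C>0$ such that the following holds for any two triples in $\mathcal B$ with $c_1=c$ and with $(c_1,a_1)=(c_2,a_2)$ outside $K$.*

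*(i) Under (N1), if $c_1=c_2$, then*

$$
\|f_1-f_2\|_{H^1}+\|a_1-a_2\|_{L^2}\le C\|u_1-u_2\|_{H^1((0,T)\times\partial\Omega)}.
$$

*(ii) Under (N2), if $a_1=a_2$, then*

$$
\|f_1-f_2\|_{H^2}+\|c_1-c_2\|_{L^2}\le C\|u_1-u_2\|_{H^3((0,T)\times\partial\Omega)}.
$$

*Without (H) and accessibility, (i) remains true for all $\alpha$ outside a finite set of rational numbers that depends only on $c$, $\Omega$, $K$ and $\mathcal B$.*

*Proof.* With $(g,b,q)$ as in (7), the difference $w=u_1-u_2$ solves

$$
\square_cw+a_1\partial_t^\alpha w=q\Delta u_2-b\,\partial_t^\alpha u_2,\qquad(w,\partial_tw)|_{t=0}=(g,-\gamma y).\tag{19}
$$

For arbitrary $(g,b,q)$, the solution of (19) satisfies $s\hat w(s)=\Psi(s,s^\alpha)$. Put

$$
\nu=\|g\|_{H^1}+\|b\|_{L^2}\ \text{ in case (i)},\qquad\nu=\|g\|_{H^1}+\|X_0\|_{H^1}+\|X_1\|_{L^2}\ \text{ in case (ii)}.
$$

In case (ii), identity (11) gives $\|q\|_{L^2}\le C\nu$, and then (10) gives $\|g\|_{H^2}\le C\nu$. In both cases it suffices to bound $\nu$.

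Suppose that this bound fails with $T=C=k$ for every $k\in\mathbb N$. Divide the corresponding differences by $\nu$. We obtain $(g_k,b_k,q_k)$ with $\nu=1$, and solutions $w_k$ of (19) whose boundary norms on $(0,k)\times\partial\Omega$ tend to zero.

Along a subsequence, the triples converge in $\mathcal B$ and $(g_k,b_k,q_k)$ has a weak limit $(g,b,q)$. In case (ii) the limit satisfies $g\in H^2$ and $X_0\in H^1$. For every $T$, the $w_k$ converge weakly in $H^1((0,T)\times\mathbb R^n)$ to the solution $w$ of (19) for the limiting data.

The trace of $w$ on $(0,\infty)\times\partial\Omega$ is zero. Thus $\hat w(s)\in H_0^1(\Omega_e)$ solves $(s^2+a_0s^\alpha-\Delta)\hat w=0$ in $\Omega_e$, and vanishes there. Lemma 4 gives $(g,b,q)=0$. This is the only step that uses (H) and accessibility. The last assertion of the theorem will therefore follow from the last assertion of Lemma 4.

In case (i), Lemma 5 applies to $w_k$. It gives $g_k\to0$ in $H^1$ and $y_k\to0$ in $L^2$. By (N1), $b_k\to0$ in $L^2$, which contradicts $\nu=1$.

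In case (ii), omit the index $k$, and put $a=a_1$, $h=-\gamma ag$ and

$$
\tilde w=\partial_t^2w+Y_{2-\alpha}\,ah.
$$

Its Laplace transform is $s^2\hat w-sg-h+s^{\alpha-2}ah$. Applying $P_1(s,s^\alpha)$ to this and using (19), we obtain

$$
sX_0-\gamma X_1+q\Delta\widehat{\partial_t^2u_2}+s^{2\alpha-2}a^2h-s^{\alpha-2}c^2\Delta(ah).
$$

Since $\widehat{Y_\mu}=s^{-\mu}$, the function $\tilde w$ is the finite energy solution of

$$
\square_c\tilde w+a\partial_t^\alpha\tilde w=q\Delta\partial_t^2u_2+Y_{2-2\alpha}\,a^2h-Y_{2-\alpha}\,c^2\Delta(ah)-Y_{1-\alpha}\,aX_0
$$

with data $(X_0,-\gamma X_1)$.

The functions $Y_\mu$ are integrable on $(0,T_1)$, and $\Delta\partial_t^2u_2$ converges in $C([0,T_1];L^\infty)$ along the subsequence. The spatial factors tend weakly to zero in $L^2$, and the data tend weakly to zero in $H^1\times L^2$. Also $\tilde w=\partial_t^2w$ on $\partial\Omega$, so its boundary $H^1$ norm tends to zero. Lemma 5 gives $X_0\to0$ in $H^1$ and $X_1\to0$ in $L^2$. Finally, $g_k\to0$ in $H^1$ by Rellich's theorem. This again contradicts $\nu=1$. ∎
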